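\documentclass{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{Complete Embeddings via One HNN Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of a theorem of Bridson and Short: any countable group $G$ lies in a finitely generated, complete, hopfian group $G^*$ that has no new torsion and inherits a finite presentation or a finite classifying space from $G$. Here $G^*$ is an explicit HNN extension with four generators, and its rigidity is proved using only normal forms and actions on trees. The dimension of the classifying space is preserved whenever it is at least $2$.
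\end{abstract}

\maketitle

\section*{Introduction}

Miller and Schupp \cite{MS} showed in 1971, by small cancellation over free products, that each countable group is a subgroup of a finitely generated group that is both hopfian and complete. Their argument depends on elements of finite order. Bridson and Short \cite{BS} found a construction that adds no torsion and respects finiteness properties. It uses asymmetric, non-Haken hyperbolic 3-manifolds, and so rests on Mostow rigidity, Thurston's Dehn surgery theorem, Hatcher's theorem on boundary slopes and censuses of knots. They also outline a second proof by relative small cancellation. More recently, Fournier-Facio \cite{FF} used a theorem of Obraztsov to obtain envelopes that are simple, complete and co-hopfian, but these cannot always inherit a finite presentation.

This note proves the Bridson--Short theorem with none of this machinery. The argument also bounds the number of generators, and relaxes their hypothesis $d\ge 3$ to $d\ge 2$.

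\begin{thmA}\label{thm}
Let $G$ be a countable group. There is a $4$-generator group $G^*$ containing $G$ with the following properties:
\begin{enumerate}
\item $G^*$ is complete and hopfian;
\item each finite subgroup of $G^*$ can be conjugated into $G$;
\item $G^*$ is finitely presented if $G$ is, and if $G$ has a finite classifying space of dimension $d\ge 2$, then $G^*$ has one of the same dimension.
\end{enumerate}
\end{thmA}

In place of the 3-manifold groups we use
\[
A=\<a,b,s\mid sas^{-1}=a^3,\ sbs^{-1}=b^5\>,
\]
and $G^*$ is an HNN extension of $A\ast G$ that is generated by $A$ and the stable letter $t$. The group $A$ is not complete, not co-hopfian, and does not have property FA. Two observations make up for this. First, $G$ and the edge groups die in a quotient $(\Z/2)^4$ of $G^*$, whereas the images of $a,b,s$ under an epimorphism $\phi:G^*\to G^*$ cannot. The relations of $A$ then force $\phi(A)$ into a conjugate of $A$. Secondly, up to conjugacy, $\phi$ can do no more to $A$ than raise $a$ and $b$ to powers, and one lopsided word in the edge group detects these powers.

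The overall plan is that of \cite{BS}: attach an auxiliary group along free subgroups, locate its image using a tree and a quotient, and finish with a trivial centraliser. Absorbing the generators of $G$ with one stable letter goes back to Higman, Neumann and Neumann \cite{HNN}. Baumslag--Solitar relations are a familiar way to constrain endomorphisms, as in Martin's work on Higman's group \cite{martin}, and $A$ belongs to a family considered by Dru\c{t}u and Sapir \cite{DS}. Lemma \ref{l:words} is in the spirit of the malcharacteristic subgroups with which Logan \cite{logan} controls automorphisms of HNN extensions. The proof below uses no result from these papers.

\section{Preliminaries}

A group is {\em hopfian} if its surjective endomorphisms are all injective, and {\em complete} if it has no outer automorphisms and no non-trivial central elements. A subgroup $H<\Gamma$ is {\em malnormal} if $H\cap xHx^{-1}=1$ for all $x\in\Gamma\smallsetminus H$.

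We use three textbook facts about a free product of two groups \cite[\S4.1]{MKS}.
\begin{enumerate}
\item[(F1)] Each factor is malnormal and meets the conjugates of the other trivially.
\item[(F2)] Conjugate cyclically reduced words have the same number of syllables, called the {\em cyclic length} of the conjugacy class. If this is at least $2$, their sequences of syllables differ by a cyclic permutation.
\item[(F3)] An element of cyclic length at least $2$ that is not a proper power generates its own centraliser.
\end{enumerate}

\subsection*{Actions on Trees}

All of our trees are Bass--Serre trees \cite{serre}, so no edge is inverted. An element that fixes two vertices fixes the path between them. The translation length $\ell(x)$ is a conjugacy invariant, satisfies $\ell(x^m)=m\ell(x)$ for $m\ge1$, and vanishes exactly when $x$ fixes a vertex.

\begin{lemma}\label{l:tree}
Let $x,y$ be elements of a group acting on a tree, with $yxy^{-1}=x^m$ for some $m\ge2$. If $x$ fixes no edge, then $x$ and $y$ fix a common vertex.
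\end{lemma}

\begin{proof}
Since $\ell(x)=m\ell(x)$, the element $x$ fixes a vertex $p$. Then $x^m=yxy^{-1}$ fixes both $p$ and $yp$. Being conjugate to $x$, it fixes no edge, so $yp=p$.
\end{proof}

\subsection*{The Auxiliary Group}

The group $A$ is an amalgam of two Baumslag--Solitar groups, $B=P\rtimes\<s\>$ and $B'=Q\rtimes\<s\>$, where
\[
P=\{a^k\mid k\in\Z[1/3]\}\cong\Z[1/3],\qquad Q=\{b^l\mid l\in\Z[1/5]\}\cong\Z[1/5].
\]
Writing $N=P\ast Q$, we have
\[
A=B\ast_{\<s\>}B'=N\rtimes\<s\>.
\]
In particular, $A$ is torsion-free. The formula $a^ks^ja^{-k}=a^{k(1-3^j)}s^j$ shows that $\<s\>$ is malnormal in $B$, and likewise it is malnormal in $B'$.

For non-zero $k\in\Z[1/3]$ and $l\in\Z[1/5]$, define an endomorphism $\lambda_{k,l}$ of $A$ by
\[
a\mapsto a^k,\qquad b\mapsto b^l,\qquad s\mapsto s.
\]
Note that $\lambda_{3^n,5^n}$ is conjugation by $s^n$.

\begin{lemma}\label{l:endo}
Let $\psi$ be an endomorphism of $A$ that kills neither $a$ nor $b$. After composition with an inner automorphism, $\psi$ is one of the $\lambda_{k,l}$.
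\end{lemma}

\begin{proof}
Consider the tree of $B\ast_{\<s\>}B'$. As $\psi(a)$ is conjugate to its cube, it dies in $A/N\cong\Z$. It is therefore a non-trivial element of $N$, and so fixes no edge. By Lemma \ref{l:tree}, $\psi(a)$ and $\psi(s)$ fix a common vertex $p$. Since $3$ is not a power of $5$, no non-trivial element of $Q=B'\cap N$ is conjugate in $B'$ to its cube. Hence the stabiliser of $p$ is a conjugate of $B$. In the same way, $\psi(b)$ and $\psi(s)$ fix a vertex $q$ whose stabiliser is a conjugate of $B'$.

Now $\psi(s)\neq1$, because $\psi(a)^3\neq\psi(a)$. By the malnormality of $\<s\>$ in $B$ and $B'$, it cannot fix a path of length $2$, so $p$ and $q$ are adjacent. After conjugating, their stabilisers are $B$ and $B'$. Then $\psi(a)\in P$, $\psi(b)\in Q$ and $\psi(s)=s^j$ for some $j$, and the first relation of $A$ gives $j=1$.
\end{proof}

\subsection*{Lopsided Words}

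Fix a set $J$ of integers, all at least $2$, and put
\[
w_j=b^j\,(ab^2a^3)\,b^j,\qquad W=\<w_j\mid j\in J\><N.
\]
The exponent sums of $a$ and $b$ in $w_j$ are both even.

\begin{lemma}\label{l:words}
Let $i\in J$ and $x\in A$.
\begin{enumerate}
\item The elements $w_j$ $(j\in J)$ freely generate $W$.
\item If $x\lambda_{k,l}(w_i)x^{-1}\in W$, then $\lambda_{k,l}$ is an inner automorphism of $A$.
\item If $xw_ix^{-1}\in W$, then $x\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a product $w_j^{\epsilon}w_h^{\delta}$ with $\epsilon,\delta=\pm1$, the syllable $b^{\epsilon j+\delta h}$ at the junction is trivial only if $j=h$ and $\epsilon=-\delta$. So a cyclically reduced word of length $r\ge1$ in the $w_j$ has cyclic length $4r$ in $P\ast Q$. This proves (1).

In (2), $\lambda_{k,l}(w_i)$ has cyclic length $4$, and conjugation by $A$ preserves cyclic length in $N$. Hence $x\lambda_{k,l}(w_i)x^{-1}=ww_j^{\pm1}w^{-1}$ for some $w\in W$ and $j\in J$. Write $w^{-1}x=ys^n$ with $y\in N$, and put $k'=3^nk$ and $l'=5^nl$. Then
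\[
y\lambda_{k',l'}(w_i)y^{-1}=w_j^{\pm1}.
\]
By (F2), the word $a^{k'}b^{2l'}a^{3k'}b^{2il'}$ is a cyclic permutation of
\[
a\,b^2a^3b^{2j}\qquad\text{or}\qquad a^{-1}b^{-2j}a^{-3}b^{-2},
\]
according to the sign. All three words begin with the $a$-syllable whose exponent is smaller in absolute value, so the permutation is trivial. The second option gives $l'=-j$ and $il'=-1$, which is impossible as $i,j\ge2$. So the sign is positive, $k'=l'=1$ and $j=i$. Thus $\lambda_{k,l}$ is conjugation by $s^{-n}$.

For (3), run this argument with $k=l=1$. It gives $n=0$ and $yw_iy^{-1}=w_i$. The cyclic word $ab^2a^3b^{2i}$ is not a proper power, as its two $a$-syllables differ. So $y\in\<w_i\>$ by (F3), and $x=wy\in W$.
\end{proof}

\section{The main argument}

Let $G$ be a countable group. Choose generators $g_i$ $(i\in I)$, where $I=\{1,\dots,n\}$ if $G$ is finitely generated and $I=\{1,2,\dots\}$ otherwise. We pad the list so that it begins with $g_1=g_2=1$. Put
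\[
u_i=w_{2i},\qquad v_i=w_{2i+1},\qquad W=\<u_i,v_i\mid i\in I\>.
\]
Let $K=A\ast G$, and let $\rho:K\to A$ be the retraction that kills $G$. Consider the subgroups
\[
U=\<u_i\mid i\in I\>,\qquad V=\<v_ig_i\mid i\in I\>,\qquad L=\<U,V\>
\]
of $K$. By Lemma \ref{l:words}(1), $\rho$ sends the elements $u_i,\,v_ig_i$ bijectively to a basis of $W$. So they form a basis of $L=U\ast V$, and $\rho|_L:L\to W$ is an isomorphism. We can therefore form the HNN extension
\begin{equation}\label{e:G*}
G^*=\<K,t\mid tu_it^{-1}=v_ig_i\ \ (i\in I)\>.
\end{equation}
It contains $G$, and it is generated by $a,b,s,t$ because $g_i=v_i^{-1}tu_it^{-1}$.

Let $T$ be the tree of \eqref{e:G*}, let $o$ be the vertex with stabiliser $K$, and let $e$ be the edge from $o$ to $t^{-1}o$. The stabilisers of $e$ and $te$ are $U$ and $V$. The edges at $o$ are the translates of these two by elements of $K$.

\begin{lemma}\label{l:cent}
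Only the identity of $G^*$ commutes with both $u_1$ and $u_2$.
\end{lemma}

\begin{proof}
Let $w$ be $u_1$ or $v_1$, so that $w\in A\cap L$. We claim that if $x\in K$ and $xwx^{-1}\in L$, then $x\in L$. Applying $\rho$ and Lemma \ref{l:words}(3), we get $\rho(x)\in W$, so $x=yz$ with $y\in L$ and $z\in\ker\rho$. The elements $zwz^{-1}$ and $w$ of $L$ have the same image under $\rho$, so they are equal. By (F1), $z\in A$, and hence $z=\rho(z)=1$. This proves the claim.

Combine the claim with (F1) for $L=U\ast V$. For $x\in K$, we find that $xu_1x^{-1}$ is never in $V$, and is in $U$ only when $x\in U$. In other words, $e$ is the only edge at $o$ fixed by $u_1$. Symmetrically, $te$ is the only edge at $o$ fixed by $v_1$, so $e$ is the only edge at $t^{-1}o$ fixed by $u_1=t^{-1}v_1t$.

Thus the fixed set of $u_1$ is the single edge $e$, and the centraliser of $u_1$ lies in the stabiliser $U$ of $e$. In the free group $U$, no non-trivial element commutes with both of the basis elements $u_1$ and $u_2$.
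\end{proof}

\begin{theorem}\label{t:rigid}
Every epimorphism $\phi:G^*\to G^*$ is an inner automorphism.
\end{theorem}

\begin{proof}
We shall compose $\phi$ with inner automorphisms until it is the identity.

The relations of $A$ and the parity of the exponent sums in the $w_j$ allow us to define a homomorphism $\pi:G^*\to(\Z/2)^4$ that sends $a,b,s,t$ to a basis and kills $G$. It also kills $U$. Since $\pi\phi$ is onto and $a,b,s,t$ generate $G^*$, it too sends these four elements to a basis. So none of $\phi(a),\phi(b),\phi(s)$ lies in a conjugate of $U$ or of $G$.

In particular, none of them fixes an edge of $T$. By Lemma \ref{l:tree}, $\phi(s)$ shares a fixed vertex with $\phi(a)$, and also with $\phi(b)$. As $\phi(s)$ fixes only one vertex, $\phi(A)$ fixes it, and we may assume that $\phi(A)\subseteq K$. The same argument in the tree of the free product $K=A\ast G$ puts $\phi(A)$ in a conjugate of $A$ or of $G$, and the latter has been excluded. By Lemma \ref{l:endo}, we may now assume that $\phi|_A=\lambda_{k,l}$.

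Because $\phi$ is onto, $\phi(t)\notin K$. The element $\phi(u_1)=\phi(t)^{-1}\phi(v_1)\phi(t)$ thus fixes two distinct vertices, $o$ and $\phi(t)^{-1}o$, and hence an edge at $o$. So $\lambda_{k,l}(u_1)$ is conjugate in $K$ into $U$ or $V$. Applying $\rho$, we see that it is conjugate in $A$ into $W$. By Lemma \ref{l:words}(2), $\lambda_{k,l}$ is inner, so we may assume that $\phi$ is the identity on $A$.

Finally, for $i=1,2$ we have $\phi(t)u_i\phi(t)^{-1}=v_i=tu_it^{-1}$. Lemma \ref{l:cent} gives $t^{-1}\phi(t)=1$. So $\phi$ fixes all four generators of $G^*$.
\end{proof}

\section{The proof of Theorem \ref{thm}}

The centre of $G^*$ is trivial by Lemma \ref{l:cent}. Together with Theorem \ref{t:rigid}, this gives (1).

A finite group acting on a tree fixes a vertex \cite{serre}. So a finite subgroup of $G^*$ can be conjugated into $K$, and from there into $A$ or $G$. As $A$ is torsion-free, (2) follows.

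For (3), the set $I$ is finite, so \eqref{e:G*} turns a finite presentation of $G$ into one of $G^*$. For classifying spaces we use the standard fact that a graph of aspherical complexes with $\pi_1$-injective attaching maps is aspherical \cite[Theorem 1B.11]{hatcher}. Since $A$ is an ascending HNN extension of the free group on $a$ and $b$, it has a finite $2$-dimensional classifying space $Y$, the mapping torus of a self-map of a wedge of two circles. Let $X$ be a finite classifying space for $G$ of dimension $d\ge2$, and let $R$ be a wedge of $|I|$ circles. Attach the two ends of $R\times[0,1]$ to $Y\vee X$ along edge loops that represent the bases $(u_i)$ of $U$ and $(v_ig_i)$ of $V$. The result is a finite $d$-dimensional classifying space for $G^*$. \qed

\begin{remarks}
(1) The bound $d\ge2$ is sharp. A group with a $1$-dimensional classifying space is free, and no non-trivial free group is complete.

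\smallskip

(2) Suppose that $G$ has a finite presentation with $r$ relations, and use its generators as $g_3,\dots,g_n$. Eliminating them from \eqref{e:G*} leaves an explicit presentation of $G^*$ with $4$ generators and $r+4$ relations.
\end{remarks}

\end{document}
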